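\documentclass[aps,onecolumn,floatfix]{revtex4}
\usepackage{amssymb,amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\dd{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title{Exact nonlinear entanglement growth near a horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A horizon bends light cones and slows down the entanglement growth that follows a quench. Kosior and Heyl observed this numerically for lattice fermions in Rindler space and fitted the growth with a hyperbolic tangent, derived from a coarse-grained model of random circuits. In this work we solve the fermionic problem exactly. For the $x$ sites next to the horizon, the entanglement entropy at every $x$ and $t$ is determined by a Gram matrix of Legendre polynomials. It equals $(2\ln2/\pi)\,x\arctan(\sinh t)$ up to an error $O(\ln x)$ that is uniform in time. The relaxation rate is the surface gravity, and it doubles at $t\approx\ln x$. We further prove a quasiparticle formula for general static metrics and periodic initial states, which shows that extremal horizons relax only algebraically. For random unitary circuits of any finite local dimension, we prove that the mean distance of the von Neumann entropy from its maximum lies between two constant multiples of $xe^{-v_Bt}$, where $v_B$ is the butterfly velocity. Away from the horizon the two classes of systems differ: circuits saturate in a finite time, whereas fermions retain an exponential tail.
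\end{abstract}

\maketitle

\section{Introduction}

After a quench in a homogeneous chain, the entanglement entropy typically grows linearly in time. In integrable systems this is attributed to pairs of ballistic quasiparticles \cite{CC,FC,AC}, a picture that has been extended to inhomogeneous initial states \cite{BFPC} and to multiplets of quasiparticles \cite{BTC}. In ergodic systems it follows from a coarse-grained growth equation \cite{NRVH,JHN}. Kosior and Heyl \cite{KH} asked what happens when the spacetime itself is inhomogeneous. For free fermions in Rindler space they found numerically a sublinear scaling function and an exponential relaxation. Their semiclassical estimate did not reproduce the data. A hyperbolic tangent with two fitted parameters, obtained from the growth equation for random circuits, did so well that they proposed a universal behavior.

Quenches on curved backgrounds are well understood in conformal field theory \cite{WW,KF,NTT,BMN}, where all quasiparticles follow null geodesics. These results do not cover the lattice quench, which populates the entire band, including slow modes that turn around before reaching the horizon. Recent lattice work on inhomogeneous Hamiltonians treats a sharp interface between two homogeneous chains \cite{DRA,AR}. To our knowledge, neither the scaling function of Ref.~\cite{KH} nor the relaxation law of an interacting model near a horizon has been obtained from the microscopic dynamics.

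In this work we derive both. For free fermions the Rindler quench turns out to be solvable at finite subsystem size. The scaling function is the Gudermannian
\be
\gd t=\arctan(\sinh t),
\ee
and not a hyperbolic tangent. We also prove that the quasiparticle picture holds in the scaling limit for general static metrics, once all classical trajectories are included. For random circuits we determine the relaxation rate of the von Neumann entropy without a replica limit, a large local dimension or a membrane ansatz. All results are analytical.

The paper is structured as follows. Section~\ref{sec:model} defines the models. In Sec.~\ref{sec:qp} we state the quasiparticle formula and work out its consequences. Section~\ref{sec:exact} contains the exact solution of the Rindler quench and its asymptotics. Section~\ref{sec:circ} treats random circuits and interacting Hamiltonians, and Sec.~\ref{sec:concl} summarizes. The proof of the quasiparticle formula and the estimates needed in Sec.~\ref{sec:exact} are given in two appendices.

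\section{The model and setup}\label{sec:model}

\subsection{Entanglement entropy and its deficit}

We consider sites $n=1,2,\dots$ of local dimension $q$, with $q=2$ for fermions. For a subsystem $A$ with reduced density matrix $\hat\rho_A$ we define the entropy and its deficit,
\be
S=-\Tr\hat\rho_A\ln\hat\rho_A,\qquad \Delta=|A|\ln q-S .
\ee

\subsection{Static metrics}

The backgrounds we study are
\be
\dd s^2=-J(X)^2\dd t^2+\dd X^2,\qquad X>0 .
\ee
Throughout, $J$ is smooth on $[0,\infty)$, positive for $X>0$, has a bounded derivative, and vanishes at the horizon $X=0$. The surface gravity is $\kappa=J'(0)$. Rindler space corresponds to $J(X)=X$.

\subsection{Free fermions}

Following Refs.~\cite{Boada,KH}, the metric enters through the hopping amplitudes,
\be\label{H}
\hat H=-\frac12\sum_{n\ge1}J_n\,\hat c^\dagger_{n+1}\hat c_n+\mathrm{H.c.},\qquad J_n=\ell J(n/\ell),
\ee
where $\ell$ is the number of sites per unit length. In Rindler space $J_n=n$ for every $\ell$. Let $h$ be the single-particle Hamiltonian. Since $J_n=O(n)$, Carleman's criterion shows that $h$ is essentially self-adjoint on finitely supported vectors. Thus $e^{-iht}$ is the strong limit of the evolution on open chains of increasing length.

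The initial state is a product of identical Slater determinants on cells of $p$ sites. The correlation matrix $C_{mn}=\langle\hat c_n^\dagger\hat c_m\rangle$ is then initially block diagonal, with each block equal to a $p\times p$ projector $C_{\rm cell}$. The N\'eel state of Ref.~\cite{KH} has $C_{\rm cell}=\mathrm{diag}(0,1)$. At later times $C(t)=e^{-iht}C(0)e^{iht}$, and \cite{Peschel}
\be
S=\Tr\eta(C_A),\qquad \eta(\lambda)=-\lambda\ln\lambda-(1-\lambda)\ln(1-\lambda),
\ee
where $C_A$ is the restriction of $C(t)$ to $A$.

\section{Quasiparticle spreading}\label{sec:qp}

The classical energy associated with Eq.~\eqref{H} is $E=-J(X)\cos k$. It generates the area-preserving flow $\Phi_t$,
\be\label{flow}
\dot X=J(X)\sin k,\qquad \dot k=J'(X)\cos k .
\ee
Only $k=\pm\pi/2$ gives null geodesics. We write $X_t(Y,k)$ for the position at time $t$ of the trajectory that starts at $(Y,k)$.

The initial state correlates the $p$ momenta $k_j=k+2\pi j/p$, $0\le j<p$, through the projector
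\be
\tilde C(k)_{jj'}=\frac1p\sum_{m,n=1}^pe^{-ik_jm}(C_{\rm cell})_{mn}e^{ik_{j'}n}.
\ee
Its diagonal entries are the mode occupations $n(k_j)$. Let $\mathcal A$ be a finite union of bounded intervals and $A=\{n:n/\ell\in\mathcal A\}$. Let $\chi(Y,k)$ be the diagonal matrix whose $j$th entry is $1$ if $X_t(Y,k_j)\in\mathcal A$ and $0$ otherwise. In Appendix~\ref{app:qp} we prove that \emph{for every such metric, initial state and subsystem, and every fixed $t$,}
\be\label{qp}
\sigma(t)\equiv\lim_{\ell\to\infty}\frac S\ell=\int_0^\infty\dd Y\int_0^{2\pi/p}\frac{\dd k}{2\pi}\,\tr\eta\big(\chi\tilde C\chi\big).
\ee
This is the multiplet rule proposed for flat space in Ref.~\cite{BTC}, with straight lines replaced by the trajectories \eqref{flow}. We denote the corresponding limit of $\Delta/\ell$ by $\delta(t)$.

\subsection{Sublinear growth and the type of horizon}

For the N\'eel state all entries of $\tilde C$ equal $1/2$. The integrand in Eq.~\eqref{qp} is therefore $\ln2$ if exactly one member of the pair $(k,k+\pi)$ lies in $\mathcal A$, and zero otherwise. Moreover, Eq.~\eqref{flow} gives $X_t(Y,k+\pi)=X_{-t}(Y,k)$.

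Suppose that $J'>0$ on $(0,\infty)$ and $\mathcal A=(0,X]$. An orbit with $0<|E|<J(X)$ has a single turning point $X_E$, where $J(X_E)=|E|$. If $s$ is the time measured from that point, the area element is $\dd E\,\dd s$, and the orbit lies in $\mathcal A$ for $|s|\le T(E)$, with
\be
T(E)=\int_{X_E}^X\frac{\dd Y}{\sqrt{J(Y)^2-E^2}} .
\ee
The set of $s$ for which exactly one of $s\pm t$ lies in $[-T,T]$ has length $4\min(t,T)$. Integrating over all orbits counts each pair twice. Using also $\int_0^{J(X)}T\,\dd E=\pi X/2$, we obtain
\be\label{dwell}
\sigma(t)=\frac{2\ln2}{\pi}\int_0^{J(X)}\!\dd E\,\min[t,T(E)],\qquad
\delta(t)=\frac{2\ln2}{\pi}\int_0^{J(X)}\!\dd E\,[T(E)-t]_+ .
\ee
The growth is thus concave for every increasing $J$. In Rindler space $T=\mathrm{arccosh}(X/E)$, so that $\dot\sigma=(2\ln2/\pi)X\sech t$ and
\be\label{gdlaw}
\sigma(t)=\frac{2\ln2}{\pi}\,X\gd t .
\ee

Late times are controlled by small $E$. Substituting $J(Y)=Eu$ gives
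\be
T(E)=\int_1^{J(X)/E}\frac{\dd u}{J'(Y)\sqrt{u^2-1}} .
\ee
Let $\kappa>0$. The ingoing null ray from $X$ then behaves as $X_{\rm in}(t)\simeq X_0e^{-\kappa t}$ for some $X_0$. Replacing $\sqrt{u^2-1}$ by $u$ turns $T$ into the time this ray needs to reach $X_E\simeq E/\kappa$. By dominated convergence, the error of the replacement tends to $\kappa^{-1}\ln 2$. Hence $T=\kappa^{-1}\ln(2\kappa X_0/E)+o(1)$, and Eq.~\eqref{dwell} yields
\be\label{ray}
\delta(t)\simeq\frac{4\ln2}{\pi}\,X_{\rm in}(t),\qquad t\to\infty .
\ee
Both the rate $\kappa$ and the prefactor $4\ln2/\pi$ are shared by all these metrics.

If instead $J$ vanishes to order $r\ge2$, then $J'(Y)$ is asymptotically proportional to $(Eu)^{1-1/r}$. Dominated convergence now gives $T\propto E^{1/r-1}$ for $E\to0$, and so
\be
\delta(t)\propto t^{-1/(r-1)},\qquad t\to\infty .
\ee
An extremal horizon, $r=2$, relaxes as $1/t$. Exponential relaxation therefore requires a nonzero surface gravity.

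\subsection{Finite intervals in Rindler space}

For $J=X$ the flow is solved by
\be
X_t(Y,k)=Y/r_t(k),\qquad r_t(k)=(\cosh t+\sinh t\sin k)^{-1}.
\ee
Take the N\'eel state and $\mathcal A=(a,b]$ with $0<a<b$. Each pair with both members in $\mathcal A$ contributes $2\ln2$ to the deficit. By inclusion and exclusion,
\be\label{interval}
\frac{\delta(t)}{\ln2}=\Omega(a,a)+\Omega(b,b)-2\Omega(a,b),\qquad
\Omega(a,b)=\int_{-\pi}^{\pi}\frac{\dd k}{2\pi}\min[a\,r_t(k),\,b\,r_t(k+\pi)].
\ee
Set $\zeta=\tanh t$ and $\epsilon=(b-a)/(b+a)$. The first argument of the minimum is the smaller one when $\sin k>-\epsilon/\zeta$. Thus $\Omega(a,b)=a$ for $\zeta\le\epsilon$, while for $\zeta>\epsilon$ an elementary integration gives
\be\label{Omega}
\Omega(a,b)=\frac a\pi\arccos\frac{\zeta^2-\epsilon}{\zeta(1-\epsilon)}+\frac b\pi\arccos\frac{\zeta^2+\epsilon}{\zeta(1+\epsilon)} .
\ee
The case $\epsilon=0$ gives $\Omega(a,a)=a(1-\frac2\pi\gd t)$. These formulas describe the entire evolution. In particular,
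\be\label{twolimits}
\sigma(t)=\frac{2\ln2}{\pi}(a+b)\gd t\quad\text{for } t\le t^*=\frac12\ln\frac ba,\qquad
\delta(t)\simeq\frac{4\ln2}{\pi}\big(\sqrt b-\sqrt a\big)^2e^{-t}\quad\text{for }t\to\infty .
\ee
Reference~\cite{KH} uses the length $L=\ell(b-a)$, the midpoint $\bar m=\ell(a+b)/2$ and the proper time $\tau=\bar mt$. In these variables the scaling function and the crossover time, which were extracted there from numerical data, are
\be\label{KHvars}
\frac S{\bar m}\simeq\frac{4\ln2}{\pi}\gd\frac{\tau}{\bar m}\quad(\tau\le\tau^*),\qquad
\tau^*=\bar m\,\mathrm{artanh}\frac{L}{2\bar m}.
\ee

\subsection{Other initial states}

Equation~\eqref{qp} also decides which states reach the maximal entropy. Take Rindler space, $\mathcal A=(0,X]$ and an arbitrary $C_{\rm cell}$. The function $r_t(k)$ is a Poisson kernel centered at $k=-\pi/2$. For $t\ge1$ and $|k+\pi/2|\le\pi$ it is at most a constant times $e^{-t}(k+\pi/2)^{-2}$. Hence at most one member of a multiplet lies in $\mathcal A$ unless $Y=O(e^{-t})$, and
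\be
\frac{\sigma(t)}X=\int_{-\pi}^\pi\frac{\dd k}{2\pi}\,r_t(k)\,\eta(n(k))+O(e^{-t})=\eta\big(n(-\pi/2)\big)+O(e^{-t}).
\ee
In the last step we used that $n(k)$ is a trigonometric polynomial with values in $[0,1]$. Therefore $\eta(n(k))$ has a H\"older continuous derivative, and its linear Taylor term cancels by symmetry.

The final entropy density is set by the occupation of a single mode, the ingoing light ray. As an example take $p=4$ with the orbitals $|1\rangle+|3\rangle$ and $|2\rangle+|4\rangle$ occupied. This half-filled state has $n(k)=\cos^2k$. Its entropy density is positive for all $t>0$ but decays back to zero.

\section{Exact results for the Rindler quench}\label{sec:exact}

The limit \eqref{qp} is taken at fixed $t$, so it does not describe times that grow with the subsystem. We now remove this restriction for $J_n=n$, the N\'eel state and $A=\{1,\dots,x\}$.

\subsection{Entanglement spectrum}

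Let $\mathsf L_j$ be the Legendre polynomials, so that $\varphi_j(y)=\sqrt{2j+1}\,\mathsf L_j(2y-1)$ are orthonormal on $[0,1]$. Define the $x\times x$ matrix
\be\label{Gram}
M_{jk}(c)=\int_0^c\varphi_j(y)\varphi_k(y)\,\dd y,\qquad 0\le j,k<x .
\ee
We show that \emph{for all $x$ and $t$, the matrices $(2C_A-1)^2$ and $M(\sech^2t)$ have the same eigenvalues $\mu_1,\dots,\mu_x$.} Since $\eta(\lambda)=\eta(1-\lambda)$, it follows that
\be\label{exact}
\Delta=\sum_{i=1}^xg(\mu_i),\qquad g(\mu)=\ln2-\eta\Big(\frac{1+\sqrt\mu}2\Big)=\sum_{k\ge1}\frac{\mu^k}{2k(2k-1)} .
\ee

Write $C(0)=(1+\Sigma)/2$ with $\Sigma=\mathrm{diag}((-1)^n)$. Because $\Sigma h\Sigma=-h$, we have $2C(t)-1=e^{-2iht}\Sigma=\Sigma e^{2iht}$. If $P$ projects onto $A$, then
\be
(2C_A-1)^2=PQP,\qquad Q=e^{-2iht}Pe^{2iht}.
\ee
The matrix $Q$ describes a melting domain wall. The relation between N\'eel and domain-wall quenches was pointed out for counting statistics by Gamayun \cite{Gamayun}. In our case $Q$ is a Meixner kernel \cite{BO1}. Related dualities between discrete and continuous ensembles are known in random matrix theory \cite{BO2} and for the uniform chain \cite{MNS}. We give a direct proof of the one we need.

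Relabel the sites by $m=n-1\ge0$ and rescale $|m\rangle\to i^m|m\rangle$. Then $e^{-2iht}$ becomes the real orthogonal matrix $U=e^{t(K_+-K_-)}$, where
\be
K_+|m-1\rangle=m|m\rangle,\qquad K_-=K_+^T,\qquad K_0|m\rangle=(m+\tfrac12)|m\rangle
\ee
obey $[K_0,K_\pm]=\pm K_\pm$ and $[K_-,K_+]=2K_0$. Identifying $|m\rangle$ with $z^m$ gives $K_+-K_-=(z^2-1)\partial_z+z$, which generates M\"obius transformations. With $\zeta=\tanh t$ and $c=1-\zeta^2=\sech^2t$,
\be
\sum_{m\ge0}U_{mk}z^m=\sqrt c\,\frac{(z-\zeta)^k}{(1-\zeta z)^{k+1}} .
\ee
For $m\le k$ this implies
\be\label{Umk}
U_{mk}=\sqrt c\,\zeta^{k-m}p_{mk}(\zeta^2),\qquad p_{mk}(w)=\sum_{j=0}^m(-1)^{k-j}\binom kj\binom{k+m-j}{k}w^{m-j}.
\ee
We will only use that $p_{mk}$ is a polynomial of degree at most $m$.

Let $u_m=U_{m,x}$ and $v_m=U_{m,x-1}$. The commutation relations give
\be
U^TK_0U=\cosh2t\,K_0+\tfrac12\sinh2t\,(K_++K_-).
\ee
Only the bond between $x-1$ and $x$ contributes to a commutator with $P$. Evaluating $\dot Q=U[K_+-K_-,P]U^T$ and $[K_0,Q]=U[U^TK_0U,P]U^T$, we therefore find
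\be\label{two}
\dot Q_{mn}=x(u_mv_n+v_mu_n),\qquad (m-n)Q_{mn}=\frac x2\sinh2t\,(u_mv_n-v_mu_n).
\ee
For $m,n<x$ define $\tilde Q_{mn}=\zeta^{m-n}Q_{mn}$. For $t>0$ this matrix is similar to $PQP$. Since $\dot\zeta/\zeta=2/\sinh2t$, the two identities combine into
\be
\frac{\dd\tilde Q_{mn}}{\dd t}=2x\,\zeta^{m-n}u_mv_n .
\ee
Inserting Eq.~\eqref{Umk} and $\dot c=-2c\zeta$, we arrive at
\be
\frac{\dd\tilde Q_{mn}}{\dd c}=f_m(c)\tilde f_n(c),\qquad f_m=-x\,p_{m,x}(1-c),\qquad \tilde f_n=(1-c)^{x-1-n}\,p_{n,x-1}(1-c),
\ee
where the polynomials $p$ are evaluated at $1-c$. Both $f_m$ and $\tilde f_n$ are polynomials in $c$ of degree less than $x$.

It remains to fix the boundary values. As $c\to0$, every $U_{mk}$ tends to zero, so $\tilde Q\to0$. Expanding $f_m=\sum_jB_{mj}\varphi_j$ and $\tilde f_n=\sum_j\tilde B_{nj}\varphi_j$ and integrating gives $\tilde Q=BM(c)\tilde B^T$. As $t\to0$, Eqs.~\eqref{Umk} and \eqref{two} give $Q_{mn}=\delta_{mn}+O(t^{2x-m-n})$, so $\tilde Q\to\openone$. Since $M(1)=\openone$, we conclude that $B\tilde B^T=\openone$. Thus $\tilde Q=BM(c)B^{-1}$, which proves the claim.

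One consequence is immediate. The matrix $M(c)$ increases with $c$, so each $\mu_i$ decreases with time. The entropy grows monotonically, without oscillations, at every finite $x$.

\subsection{Sublinear growth}

Put $\theta=2\gd t$, so that $c=\cos^2(\theta/2)$. In Appendix~\ref{app:leg} we prove that, uniformly in $x$ and $t$,
\be\label{lemma}
\sum_i\mu_i=x\Big(1-\frac\theta\pi\Big)+O(\ln2x),\qquad \sum_i\sqrt{\mu_i(1-\mu_i)}=O(\ln2x).
\ee
The difference $\mu\ln2-g(\mu)$ is bounded on $[0,1]$ by a constant times $\sqrt{\mu(1-\mu)}$. Equation~\eqref{exact} therefore implies that \emph{there is an absolute constant $C_0$ such that for all $x\ge1$ and $t\ge0$}
\be\label{uniform}
\Big|S-\frac{2\ln2}{\pi}\,x\gd t\Big|\le C_0\ln2x .
\ee
The order of the error is optimal. For fixed $t>0$ and $x\to\infty$, Appendix~\ref{app:leg} shows that
\be\label{log}
S=\frac{2\ln2}{\pi}\,x\gd t+\Big(\frac1{24}-\frac{\ln^22}{2\pi^2}\Big)\ln x+o(\ln x).
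\ee

We can now assess the fit $S/\bar m=(2/\sqrt\alpha)\tanh(\sqrt\alpha\beta t)$ of Ref.~\cite{KH}, where $\alpha\approx2.4$ and $\beta\approx0.45$. Its initial slope, plateau and relaxation rate are about $0.90$, $1.29$ and $1.39$. The exact values are $4\ln2/\pi\approx0.88$, $2\ln2\approx1.39$ and $1$. No choice of parameters matches all three. The reason why the fit is nevertheless close is that the leading term of Eq.~\eqref{uniform} solves a growth equation of the type assumed there,
\be
\partial_tS=x\,\Gamma(\partial_xS),\qquad \Gamma(s)=\frac{2\ln2}{\pi}\cos\frac{\pi s}{2\ln2},
\ee
with a cosine in place of the parabola $\Gamma(s)=\beta(1-\alpha s^2)$.

\subsection{Asymptotic long-time dynamics}

Equation~\eqref{uniform} controls the deficit as long as it exceeds $\ln x$. For later times we use $|\mathsf L_j|\le1$ and $|\mathsf L_j'|\le j(j+1)/2$ on $[-1,1]$. These give $1-2j(j+1)y\le\mathsf L_j(2y-1)^2\le1$, and hence $cx^2-c^2x^4\le\sum_i\mu_i\le cx^2$. Together with $\mu/2\le g(\mu)\le\mu/2+\mu^2$, this yields $\Delta=cx^2/2+O(c^2x^4)$ with an absolute constant. There are thus two relaxation regimes,
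\be\label{regimes}
\Delta\simeq
\begin{cases}
(4\ln2/\pi)\,xe^{-t}, & 1\ll e^t\ll x/\ln x,\\[2pt]
2x^2e^{-2t}, & e^t\gg x .
\end{cases}
\ee
The rate doubles at $t\approx\ln x$, when the ingoing light ray reaches the last lattice site. The time needed to attain a fixed fraction of the maximal entropy becomes independent of $x$, in agreement with Ref.~\cite{KH}. The time needed to come within a fixed distance of the maximum grows as $\ln x$.

\section{Random unitary circuits}\label{sec:circ}

We turn to interacting dynamics on $N$ qudits of dimension $q\ge2$, prepared in a pure product state. The bond between $n$ and $n+1$ receives independent Haar-random gates at the times of a Poisson process of rate $n$. This is the rate that enters the coarse-grained equation of Ref.~\cite{KH}. Let $\mathbb E$ denote the circuit average, and define
\be
v_B=\frac{q^2-1}{q^2+1},\qquad c_q=\frac{q\ln q}{q-1}-1>0,\qquad F(t)=\frac{1+qe^{-v_Bt}}{q+e^{-v_Bt}} .
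\ee
Here $v_B$ is the butterfly velocity at unit gate rate \cite{NVH,vK}. We prove that \emph{for $A=\{1,\dots,x\}$, all $x<N$ and all $t\ge0$,}
\be\label{twosided}
c_q\,xe^{-v_Bt}\;\le\;\mathbb E\Delta\;\le\;(q-q^{-1})\,xe^{-v_Bt}+q^{2x-N},
\ee
\emph{whereas for $A=\{a+1,\dots,b\}$ with $0<a<b<N$,}
\be\label{detached}
\mathbb E\Delta\le q^{b-a}F(t)^{a+b}+q^{2b-N}.
\ee
The terms involving $N$ vanish for a half-infinite chain. For qubits the constants in Eq.~\eqref{twosided} are $0.386\ldots$ and $1.5$.

\subsection{Upper bounds from the purity}

Suppose that a Haar gate acts on one site inside a subsystem and one outside. For any state, pure or mixed, the averaged purity after the gate is $q/(q^2+1)$ times the sum of two purities before it. These belong to the subsystem with both sites included and with both excluded \cite{NVH,vK}. Other gates leave the purity unchanged. The averaged purity $\mathcal P(a,b)$ of $\{a+1,\dots,b\}$ therefore obeys
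\be\label{purity}
\partial_t\mathcal P=(D_a+D_b)\mathcal P,\qquad D_nf=n\Big[\frac{q}{q^2+1}\big(f(n+1)+f(n-1)\big)-f(n)\Big],
\ee
for $0\le a<b<N$. On the boundary $\mathcal P(a,a)=1$ and $\mathcal P(a,N)\le1$, and initially $\mathcal P=1$. The off-diagonal coefficients of this finite linear system are nonnegative, so it satisfies the comparison principle.

Because the rates are linear in $n$, the equation has a product solution. Indeed, $F(0)=1$ and $\dot F=\frac q{q^2+1}(1+F^2)-F$, so that $F^{a+b}$ solves Eq.~\eqref{purity}. Furthermore $D_nq^{\pm n}=0$, and $D_n$ is nonpositive on positive constants. Hence $q^{a-b}$ is a stationary solution and $q^{b-N}$ is a supersolution. Comparing initial and boundary values, with $\mathcal P(0,N)=1$, we obtain
\be
F^x\le\mathcal P(0,x)\le F^x+q^{x-N},\qquad \mathcal P(a,b)\le F^{a+b}+q^{a-b}+q^{b-N}.
\ee
In particular $\mathcal P(0,x)\to F(t)^x$ as $N\to\infty$.

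The inequality $S\ge-\ln\Tr\hat\rho_A^2$ and Jensen's inequality give $\mathbb E\Delta\le\ln(q^{|A|}\mathcal P)$. Equation~\eqref{detached} follows from $\ln(1+y)\le y$. The upper bound in Eq.~\eqref{twosided} follows in the same way, using $1\le qF\le1+(q-q^{-1})e^{-v_Bt}$.

\subsection{Lower bound from the memory of the initial state}

The purity cannot give a matching lower bound, since it could be dominated by a few Schmidt values of small total weight. We instead measure how much information about the initial state remains in $A=\{1,\dots,x\}$.

Fix any unitary $\mathcal U$ on the chain. For operators we use the norm $\|O\|_2^2=q^{-N}\Tr O^\dagger O$. Let $\Pi_n$ be the orthogonal projection onto operators supported on the first $n$ sites. It acts as a normalized partial trace. For a site $j$ and a basis label $s$, set
\be
O_{js}=\mathcal U\big(q|s\rangle\langle s|_j-1\big)\mathcal U^\dagger,\qquad
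w_j(n)=\frac1{q(q-1)}\sum_{s=1}^q\|\Pi_nO_{js}\|_2^2\in[0,1].
\ee
We claim that the deficit averaged over all initial basis states $|s_1\dots s_N\rangle$ satisfies
\be\label{holevo}
\overline\Delta\ge c_q\sum_{j=1}^Nw_j(x).
\ee

To see this, regard the labels as independent uniform random variables. The averaged state is maximally mixed, so $\overline\Delta$ equals the mutual information $I(s_1\dots s_N{:}A)$. Strong subadditivity \cite{LR} and independence give $I(s_1\dots s_N{:}A)\ge\sum_jI(s_j{:}A)$. Conditioned on $s_j=s$, the state of $A$ is $q^{-x}(1+O)$, where $O=\Pi_xO_{js}$ is traceless and $-1\le O\le q-1$. Thus $I(s_j{:}A)$ is the average over $s$ of the normalized trace of $(1+O)\ln(1+O)-O$. For $-1\le o\le q-1$,
\be
(1+o)\ln(1+o)-o=o^2\int_0^1\frac{1-u}{1+uo}\,\dd u\ge\frac{c_q}{q-1}\,o^2 ,
\ee
because the integral decreases with $o$ and equality holds at $o=q-1$. Hence $I(s_j{:}A)\ge c_qw_j(x)$, which proves Eq.~\eqref{holevo}.

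For the circuit, $\mathbb E\Delta$ is the same for all pure product states. A single-site rotation is either absorbed by the first gate acting on that site or does not affect the entropy. It therefore suffices to bound $W(n,t)=\sum_j\mathbb E\,w_j(n)$.

The purity of the first $n$ sites in the mixed state $q^{-N}(1+O_{js})$ is $q^{-n}(1+\|\Pi_nO_{js}\|_2^2)$. Its average obeys Eq.~\eqref{purity} with $a=0$ and $b=n$. Consequently,
\be
\partial_tW(n)=n\Big[\frac{W(n+1)+q^2W(n-1)}{q^2+1}-W(n)\Big],\qquad 0<n<N,
\ee
with $W(n,0)=n$, $W(0,t)=0$ and $W(N,t)=N$. The function $ne^{-v_Bt}$ solves this equation with the same initial data and no larger boundary values. Thus $W(x,t)\ge xe^{-v_Bt}$, and the proof of Eq.~\eqref{twosided} is complete.

Let us compare with free fermions. Next to the horizon both systems relax exponentially. The rate is the surface gravity times the speed of the operator front in units of the local coupling. The circuit, however, keeps this rate at all times and has no counterpart of the doubling in Eq.~\eqref{regimes}. Away from the horizon the difference is extensive. Since $F\to1/q$, we have $q^{b-a}F^{a+b}<1$ after a finite time that depends only on $q$ and $b/a$. From then on Eq.~\eqref{detached} makes the deficit exponentially small in the subsystem size, for $N\to\infty$. The fermionic deficit, Eq.~\eqref{twolimits}, remains proportional to that size.

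\subsection{Interacting Hamiltonians}

Equation~\eqref{holevo} does not require random gates. Consider any Hamiltonian, possibly time dependent, made of arbitrary single-site terms and of couplings $V_n$ between $n$ and $n+1$ with $\|V_n\|\le\lambda n$. Then, for $x<N$,
\be\label{nogo}
\overline\Delta\ge\frac{c_q}2\big[(x+1)e^{-4\lambda t}-1\big].
\ee
Averaged over initial basis states, no such chain saturates faster than exponentially, and complete saturation takes a time at least of order $\ln x$.

We use the quantum-walk description of operator growth reviewed in Ref.~\cite{CLY}. Normalize $O=O_{js}$ to $\|O\|_2=1$ and let $a_n=\|(\Pi_n-\Pi_{n-1})O\|_2$. Only $V_n$ changes $\|\Pi_nO\|_2^2$. The commutator with $V_n$ annihilates the range of $\Pi_{n-1}$ and commutes with $\Pi_{n+1}$. Hence $|\partial_t\|\Pi_nO\|_2^2|\le4\lambda n\,a_na_{n+1}$. The mean position
\be
R=\sum_{n=1}^Nna_n^2=\sum_{n=0}^{N-1}\big(1-\|\Pi_nO\|_2^2\big)
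\ee
then satisfies $\dot R\le4\lambda R$, with $R(0)=j$. Markov's inequality gives $w_j(x)\ge1-j/y$, where $y=(x+1)e^{-4\lambda t}$. Finally, $\sum_{j\ge1}(1-j/y)_+\ge(y-1)/2$, which yields Eq.~\eqref{nogo}.

\section{Conclusions}\label{sec:concl}

We have solved the Rindler quench of Ref.~\cite{KH} for free fermions. The entropy next to the horizon is given by Eq.~\eqref{exact} at every size and time, and it follows the Gudermannian up to a logarithmic error. The quasiparticle formula \eqref{qp} extends the leading behavior to general static metrics, subsystems and periodic initial states. For random circuits, Eq.~\eqref{twosided} fixes the von Neumann deficit up to a constant factor at every finite local dimension.

These results show which features are common to free and ergodic dynamics. In both cases the deficit next to a Rindler horizon is, at leading order in $x$, comparable to the number of sites that the ingoing front has not yet reached. The relaxation after the time $\ln x$ and the saturation of intervals away from the horizon depend on the model. We have not determined the full von Neumann scaling function of the circuit, and for interacting Hamiltonians we have only the lower bound \eqref{nogo}. A matching upper bound for an ergodic Hamiltonian remains open.

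\appendix

\section{Proof of the quasiparticle formula}\label{app:qp}

The proof uses a lattice version of Egorov's theorem \cite{Zworski} in the Hilbert--Schmidt norm $\|\cdot\|_{\rm HS}$. For a smooth, compactly supported function $a(X,k)$ on $(0,\infty)\times S^1$, define
\be
\Op(a)_{mn}=a_{m-n}(n/\ell),\qquad a_r(X)=\int_{-\pi}^\pi\frac{\dd k}{2\pi}\,e^{ikr}a(X,k).
\ee
This matrix has $O(\ell)$ nonzero columns, and its entries decay faster than any power of $|m-n|$. Its operator norm is thus bounded uniformly in $\ell$, and $\|\Op(a)\|_{\rm HS}=O(\sqrt\ell)$. With $r=m-n$ and $X=n/\ell$,
\begin{align}
-2[h,\Op(a)]_{mn}&=J_{m-1}a_{r-1}(X)-J_na_{r-1}(X+\ell^{-1})+J_ma_{r+1}(X)-J_{n-1}a_{r+1}(X-\ell^{-1})\nonumber\\
&=J'\big[(r-1)a_{r-1}+(r+1)a_{r+1}\big]+J\partial_X(a_{r+1}-a_{r-1})+O\big(\ell^{-1}(1+|r|)^{-2}\big).
\end{align}
The remainder occurs in $O(\ell)$ columns, so its Hilbert--Schmidt norm is $O(\ell^{-1/2})$. Since $ra_r=i(\partial_ka)_r$, up to such an error
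\be
i[h,\Op(a)]=\Op\big(J\sin k\,\partial_Xa+J'\cos k\,\partial_ka\big).
\ee
The right-hand side contains the generator of the flow \eqref{flow}. Because $|\dot X|\le X\sup|J'|$, the functions $a\circ\Phi_s$ with $0\le s\le t$ are smooth and supported in a common compact set. Duhamel's formula then gives
\be\label{egorov}
\big\|e^{iht}\Op(a)e^{-iht}-\Op(a\circ\Phi_t)\big\|_{\rm HS}=O(\ell^{-1/2}).
\ee

Let $P$ project onto $A$ and let $P_t=e^{iht}Pe^{-iht}$. For every integer $\nu\ge1$,
\be
\Tr C_A^\nu=\Tr\big[C(0)P_t^2\big]^\nu .
\ee
We evaluate this trace in three steps.

First, choose a smooth function $0\le f(X)\le1$, with compact support in $(0,\infty)$, whose $L^2$ distance from the indicator of $\mathcal A$ is at most $\varepsilon<1$. Replace the $2\nu$ factors $P$ one at a time by the diagonal matrix $\Op(f)$. Each error is bounded by the Hilbert--Schmidt norm of the difference times that of one other such factor. The total error is $O(\varepsilon\ell)+o(\ell)$, where the first constant does not depend on $f$.

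Second, use Eq.~\eqref{egorov} to replace the evolved $\Op(f)$ by $\Op(b)$, where $b=f\circ\Phi_t$. By the same estimate, this costs $O(1)$ at fixed $f$.

Third, consider the diagonal entry of $[C(0)\Op(b)^2]^\nu$ at site $n$. The matrix $C(0)$ is banded and $\Op(b)$ decays rapidly off the diagonal. We may therefore freeze the position in all factors $b$ at that of the cell containing $n$, and extend the sums to $\mathbb Z$, with an error $O(1/\ell)$. The frozen operator is $p$-periodic. On the plane waves $k_0,\dots,k_{p-1}$ it acts as $(\tilde C\tilde b^2)^\nu$, where $\tilde b=\mathrm{diag}\,b(Y,k_j)$. Summing over cells gives a Riemann sum, and
\be
\lim_{\ell\to\infty}\frac1\ell\Tr\big[C(0)\Op(b)^2\big]^\nu=\int_0^\infty\dd Y\int_0^{2\pi/p}\frac{\dd k}{2\pi}\tr\big(\tilde C\tilde b^2\big)^\nu .
\ee
As $\Phi_t$ preserves area, $\tilde b\to\chi$ in $L^2$ when $\varepsilon\to0$. This proves Eq.~\eqref{qp} with $\eta(\lambda)$ replaced by $\lambda^\nu$.

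The function $\eta$ is a uniform limit on $[0,1]$ of polynomials without constant term. The matrix $C_A$ has $\ell|\mathcal A|+O(1)$ eigenvalues, and the integral of the rank of $\chi$ equals $|\mathcal A|$. The approximation therefore passes to the limit on both sides, which proves Eq.~\eqref{qp}.

\section{Estimates for the Legendre matrix}\label{app:leg}

\subsection{The trace}

Substitute $2y-1=\cos\phi$ in Eq.~\eqref{Gram}. The Christoffel--Darboux formula and the differentiation formulas for Legendre polynomials \cite{Szego} give
\be
\Tr M=\int_\theta^\pi\varrho\,\dd\phi,\qquad
\varrho=\frac{\sin\phi}2\sum_{j<x}(2j+1)\mathsf L_j^2=\frac{\sin\phi}2\big[x^2\mathsf L_x^2+(\partial_\phi\mathsf L_x)^2\big],
\ee
where the polynomials are evaluated at $\cos\phi$. With $\omega=x+\frac12$, the function $\psi=\sqrt{\sin\phi}\,\mathsf L_x$ solves $\psi''+[\omega^2+(2\sin\phi)^{-2}]\psi=0$. Thus $\mathcal E=\psi'^2+\omega^2\psi^2$ obeys $|\mathcal E'|\le\mathcal E/(4\omega\sin^2\phi)$. For $\sin\phi\ge1/x$ it follows that
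\be
2\varrho=x^2\psi^2+\big(\psi'-\tfrac12\psi\cot\phi\big)^2=\mathcal E(\pi/2)\Big[1+O\Big(\frac1{x\sin\phi}\Big)\Big].
\ee
The remaining angles contribute $O(1)$ to the integral, because $\varrho\le\frac12x^2\sin\phi$. The normalization $\int_0^\pi\varrho\,\dd\phi=x$ fixes $\mathcal E(\pi/2)=2x/\pi+O(\ln2x)$. Integrating from $\theta$ to $\pi$ gives the first estimate in Eq.~\eqref{lemma}.

\subsection{Eigenvalues between zero and one}

We use the displacement-rank argument of Beckermann and Townsend \cite{BT}. Let $\mathcal K$ be the projector in $L^2[0,1]$ onto polynomials of degree less than $x$. The nonzero $\mu_i$ are the nonzero eigenvalues of $1_{[0,c]}\mathcal K1_{[0,c]}$. Hence $\sum_i\sqrt{\mu_i(1-\mu_i)}$ is the trace norm of $1_{[0,c]}\mathcal K1_{[c,1]}$.

The projector has rank $x$, and its kernel satisfies $\mathcal K(y,y)\le x^2$. Removing an interval of length $x^{-3}$ on each side of $c$ thus changes the trace norm by at most $2$. Call the remaining operator $Z$. Let $Y_-$ and $Y_+$ denote multiplication by $y-c$ on the remaining left and right intervals. By the three-term recurrence, $Y_-Z-ZY_+$ has rank at most $2$. For $\alpha>0$,
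\be
Z-\frac{Y_-+\alpha}{Y_--\alpha}\,Z\,\frac{Y_+-\alpha}{Y_++\alpha}=\frac{2\alpha}{Y_--\alpha}\,(Y_-Z-ZY_+)\,\frac1{Y_++\alpha}.
\ee
Multiplying $Z$ by these two fractions therefore changes it by an operator of rank at most $2$. The new operator has the same rank property, so the step can be repeated.

Apply it for $\alpha=1,\frac12,\dots,2^{1-\Lambda}$, where $\Lambda=\lceil3\log_2x\rceil+1$. All fractions have modulus at most $1$. At each point $y$ with $x^{-3}\le|y-c|\le1$, one of them has modulus at most $1/3$. After $m$ such sweeps we have changed $Z$ by rank at most $2\Lambda m$ and reduced its norm to at most $9^{-m}$. The singular value of $Z$ with index $2\Lambda m+1$ is therefore at most $9^{-m}$. Its trace norm is at most $9\Lambda/4$, which gives the second estimate in Eq.~\eqref{lemma}.

\subsection{The logarithmic term}

Expanding in powers of $\mu$ shows that $g(\mu)=-\frac14\int_0^1u^{-3/2}\ln(1-u\mu)\,\dd u$. Put $u=1-e^{-\gamma}$ and use $g(1)=\ln2$. Equation~\eqref{exact} becomes
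\be\label{intrep}
S=\frac{\theta\ln2}{\pi}\,x+\frac14\int_0^1\frac{\dd u}{u^{3/2}}\,\Psi_x(\gamma),\qquad
\Psi_x(\gamma)=\ln\det(1-uM)+\gamma x\Big(1-\frac\theta\pi\Big).
\ee
The determinant is the ratio of two $x\times x$ Hankel determinants on $[-1,1]$. The weight in the numerator is $e^{-\gamma}$ below $\cos\theta$ and $1$ above it, and the weight in the denominator is $1$. Theorem~1.20 of Deift, Its and Krasovsky \cite{DIK}, applied to a single jump with $\beta=i\gamma/2\pi$, states that for fixed real $\gamma$ and $0<\theta<\pi$,
\be
\Psi_x(\gamma)=\frac{\gamma^2}{4\pi^2}\ln(4x\sin\theta)+\ln\big[G(1+\beta)G(1-\beta)\big]+o(1),
\ee
where $G$ is the Barnes function. In particular $\Psi_x/\ln x\to\gamma^2/4\pi^2$.

To exchange this limit with the integral, note that
\be
0\le\ln(1-u\mu)+\gamma\mu\le\min\big\{\gamma\mu,\ \ln[1+(1-\mu)(e^\gamma-1)]\big\}\le2\gamma e^{\gamma/2}\sqrt{\mu(1-\mu)} .
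\ee
The last step uses $\ln(1+y)\le y$ for $\gamma\le1$ and $\ln(1+y)\le\sqrt y$ for $\gamma>1$. By Eq.~\eqref{lemma}, $|\Psi_x|/\ln2x$ is then at most a constant times $\gamma(1-u)^{-1/2}$, which is integrable against $u^{-3/2}\dd u$. Dominated convergence gives the coefficient of $\ln x$ in Eq.~\eqref{intrep} as
\be
\frac1{16\pi^2}\int_0^1\frac{\ln^2(1-u)}{u^{3/2}}\,\dd u=\frac1{16\pi^2}\Big(\frac{2\pi^2}3-8\ln^22\Big).
\ee
The integral is the second derivative of the Euler beta function $B(-\frac12,z)$ at $z=1$. This proves Eq.~\eqref{log}.

\begin{thebibliography}{99}
\bibitem{CC} P. Calabrese and J. Cardy, J. Stat. Mech. (2005) P04010.
\bibitem{FC} M. Fagotti and P. Calabrese, Phys. Rev. A \textbf{78}, 010306 (2008).
\bibitem{AC} V. Alba and P. Calabrese, Proc. Natl. Acad. Sci. USA \textbf{114}, 7947 (2017).
\bibitem{BFPC} B. Bertini, M. Fagotti, L. Piroli, and P. Calabrese, J. Phys. A \textbf{51}, 39LT01 (2018).
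\bibitem{BTC} B. Bertini, E. Tartaglia, and P. Calabrese, J. Stat. Mech. (2018) 063104.
\bibitem{NRVH} A. Nahum, J. Ruhman, S. Vijay, and J. Haah, Phys. Rev. X \textbf{7}, 031016 (2017).
\bibitem{JHN} C. Jonay, D. A. Huse, and A. Nahum, arXiv:1803.00089.
\bibitem{KH} A. Kosior and M. Heyl, \emph{Nonlinear entanglement growth in inhomogeneous spacetimes}, arXiv:2006.00799.
\bibitem{WW} X. Wen and J.-Q. Wu, arXiv:1802.07765.
\bibitem{KF} J. Kudler-Flam, M. Nozaki, T. Numasawa, S. Ryu, and M. T. Tan, arXiv:2309.04665.
\bibitem{NTT} M. Nozaki, K. Tamaoka, and M. T. Tan, arXiv:2310.19376.
\bibitem{BMN} C. Bai, A. Miyata, and M. Nozaki, arXiv:2408.06594.
\bibitem{DRA} A. Di Pasquale, F. Rottoli, and V. Alba, arXiv:2605.01595.
\bibitem{AR} V. Alba and F. Rottoli, arXiv:2608.08205.
\bibitem{Boada} O. Boada, A. Celi, J. I. Latorre, and M. Lewenstein, New J. Phys. \textbf{13}, 035002 (2011).
\bibitem{Peschel} I. Peschel, J. Phys. A \textbf{36}, L205 (2003).
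\bibitem{Gamayun} O. Gamayun, arXiv:2404.06881.
\bibitem{BO1} A. Borodin and G. Olshanski, arXiv:math/9904010.
\bibitem{BO2} A. Borodin and G. Olshanski, arXiv:1608.01564.
\bibitem{MNS} H. Moriya, R. Nagao, and T. Sasamoto, J. Stat. Mech. (2019) 063105.
\bibitem{NVH} A. Nahum, S. Vijay, and J. Haah, Phys. Rev. X \textbf{8}, 021014 (2018).
\bibitem{vK} C. W. von Keyserlingk, T. Rakovszky, F. Pollmann, and S. L. Sondhi, Phys. Rev. X \textbf{8}, 021013 (2018).
\bibitem{LR} E. H. Lieb and M. B. Ruskai, J. Math. Phys. \textbf{14}, 1938 (1973).
\bibitem{CLY} C.-F. Chen, A. Lucas, and C. Yin, Rep. Prog. Phys. \textbf{86}, 116001 (2023).
\bibitem{Zworski} M. Zworski, \emph{Semiclassical Analysis} (American Mathematical Society, 2012).
\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed. (American Mathematical Society, 1975).
\bibitem{BT} B. Beckermann and A. Townsend, SIAM J. Matrix Anal. Appl. \textbf{38}, 1227 (2017).
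\bibitem{DIK} P. Deift, A. Its, and I. Krasovsky, Ann. Math. \textbf{174}, 1243 (2011), arXiv:0905.0443.
\end{thebibliography}

\end{document}
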